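\documentclass[11pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[all]{xy}

\newcommand{\kk}{{\mathsf{k}}}
\newcommand{\PP}{{\mathbb{P}}}
\newcommand{\CA}{{\mathcal{A}}}
\newcommand{\CM}{{\mathcal{M}}}
\newcommand{\CN}{{\mathcal{N}}}
\newcommand{\CO}{{\mathcal{O}}}
\newcommand{\CT}{{\mathcal{T}}}
\newcommand{\BD}{{\mathbf{D}}}
\newcommand{\Hom}{\mathop{\mathsf{Hom}}\nolimits}
\newcommand{\Ext}{\mathop{\mathsf{Ext}}\nolimits}
\newcommand{\ch}{{\mathsf{ch}}}
\newcommand{\td}{{\mathsf{td}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[The Jordan--H\"older property fails for a blowup of $\PP^3$]{A short proof that the Jordan--H\"older property fails\\for a blowup of $\PP^3$}
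\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kuznetsov showed that the Jordan--H\"older property for semiorthogonal decompositions fails for a two-step blowup of $\PP^3$,
by finding Bondal's quiver in its derived category. We give a direct proof for the same threefold.
It has a full exceptional collection of length eight; we write down an exceptional collection of six sheaves
and deduce from the Riemann--Roch formula that it cannot be extended.
\end{abstract}

\maketitle

\section{Introduction}

A {\sf semiorthogonal decomposition} $\CT = \langle \CA_1,\dots,\CA_m \rangle$ of a triangulated category
is a sequence of full triangulated subcategories which generate $\CT$ and satisfy $\Hom(\CA_j,\CA_i) = 0$ for $j > i$.
A nonzero category is {\sf indecomposable} if it has no such decomposition with two nonzero components.
There are two standard ways to get new decompositions from a given one. One can {\sf refine} it, by decomposing the components further,
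and one can mutate it~\cite{BK}, which up to equivalence only permutes the components. So it is natural to ask for the following.

\begin{definition}\label{jh}
We say that $\CT$ has the {\sf Jordan--H\"older property} if any two semiorthogonal decompositions of $\CT$
can be refined to decompositions whose components are indecomposable and coincide up to order and equivalence.
\end{definition}

In~\cite{Ku} the property is phrased as a uniqueness statement for decompositions with indecomposable components,
and the existence of such refinements is left implicit. The distinction does not affect the example below, see Remark~\ref{indec}.

The property holds for the derived categories of curves of positive genus~\cite{Ok} and of $\PP^2$~\cite{Pi}, but not in general.
As recorded in~\cite{Ku}, Bondal found that the derived category of the quiver
\begin{equation}\label{bq}
\xymatrix@C=3em{
\bullet \ar@<.7ex>[r]^{\alpha_1} \ar@<-.7ex>[r]_{\alpha_2} &
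\bullet \ar@<.7ex>[r]^{\beta_1} \ar@<-.7ex>[r]_{\beta_2} &
\bullet
}
\qquad\text{with relations}\qquad
\beta_j\alpha_i = 0 \quad (i \ne j)
\end{equation}
is generated by an exceptional triple and yet contains an exceptional object which, for numerical reasons, belongs to no exceptional pair.
The first counterexample among smooth projective varieties, the classical Godeaux surface, is due to B\"ohning, Graf von Bothmer and Sosna~\cite{BBS}.
Kuznetsov~\cite{Ku} then gave a much simpler one, a threefold $Y$ obtained from $\PP^3$ by blowing up two rational curves.
He computed the $\Ext$-groups and the Yoneda products of three sheaves on $Y$, recognized the quiver~\eqref{bq}, and appealed to Bondal's example.
Orlov~\cite{Or15} realized the same quiver by vector bundles on another rational threefold.
Later counterexamples come from a phantom on a rational surface~\cite{Kr}, from graded versions of~\eqref{bq}~\cite{HW},
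and from an exotic exceptional object in a gluing of the derived categories of two curves~\cite{AK}.

In this note we prove Kuznetsov's theorem, for the same threefolds $Y$, without passing through a quiver.
We add two line bundles on an exceptional divisor to the pullback of Beilinson's collection from $\PP^3$.
An object $F$ orthogonal to these six sheaves has rank zero, and its first Chern class is a multiple of the sum of the two exceptional divisors.
Riemann--Roch then gives $\chi(F,F) = 0$, so $F$ is not exceptional.

The threefold is Kuznetsov's, and the idea of a numerical obstruction goes back to Bondal.
The two added sheaves differ by the spherical twist in a $(-1,-1)$-curve, although we will not need this.
Exceptional pairs of this kind appear in the work of Kuznetsov and Shinder~\cite{KSh},
and were used by Hirano, Kalck and Ouchi~\cite{HKO} to construct maximal chains of thick subcategories of different lengths.

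\section{Example}

We work over a field $\kk$. We write $\BD(-)$ for the bounded derived category of coherent sheaves, and all functors are derived.

Let $X$ be the blowup of $\PP^3$ along a line $L$. Its exceptional divisor $E$ is a $\PP^1$-bundle over $L$,
and $\CO_E(E)$ has degree $-1$ on the fibers. Choose any smooth rational curve $C \subset X$ meeting $E$ transversally
in two $\kk$-points $P_1,P_2$ which lie in different fibers; the strict transform of a smooth conic through two points of $L$ will do.
Denote by $\pi:Y \to X$ the blowup of $C$, by $p:E' \to C$ its exceptional divisor, by $\sigma:Y \to \PP^3$ the composition of the two blowups,
and by $H$ the pullback of the hyperplane class. This is the threefold of~\cite{Ku}.

By~\cite{Be}, the collection $(\CO,\CO(1),\CO(2),\CO(3))$ on $\PP^3$ is full and exceptional.
By the blowup formula~\cite{Or92}, the functors $\pi^*:\BD(X) \to \BD(Y)$ and $i'_*p^*:\BD(C) \to \BD(Y)$, where $i':E' \to Y$ is the embedding,
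are fully faithful and their images form a semiorthogonal decomposition. The same applies to $X \to \PP^3$.
So $\sigma^*$ is fully faithful, the sheaf $\CO_{E'}$ is exceptional, and $\BD(Y)$ has a full exceptional collection of length $4 + 2 + 2 = 8$.

To construct a second collection, consider the divisor $S = \pi^*E$. By transversality, $S$ is the blowup of the surface $E$ at $P_1$ and $P_2$,
and $E'$ cuts out on $S$ the two exceptional curves $p^{-1}(P_1)$ and $p^{-1}(P_2)$.
Let $\ell \subset S$ be the strict transform of the fiber of $E \to L$ through $P_1$.
It is a smooth rational curve contracted by $\sigma$. Since the fiber does not pass through $P_2$, we have
\begin{equation}\label{ell}
S \cdot \ell = -1,
\qquad
E' \cdot \ell = 1.
\end{equation}
Thus the normal bundle $\CN = \CO_S(S)$ fits into an exact sequence
\begin{equation}\label{seq}
0 \to \CN(-\ell) \to \CN \to \CO_\ell(-1) \to 0,
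\end{equation}
whose terms we regard as sheaves on $Y$.

\begin{lemma}\label{push}
We have $\sigma_*\CN = \sigma_*\CN(-\ell) = 0$. In particular, $\CN$ and $\CN(-\ell)$ have no cohomology.
\end{lemma}
\begin{proof}
The restriction of $\sigma$ to $S$ is the composition $S \to E \to L$. The bundle $\CN$ is the pullback of $\CO_E(E)$,
so its pushforward to $E$ is $\CO_E(E)$. This has degree $-1$ on the fibers, so the pushforward to $L$ is zero.
Also $\sigma_*\CO_\ell(-1) = 0$, because $\sigma(\ell)$ is a point. Now use~\eqref{seq}.
\end{proof}

\begin{lemma}\label{exc}
The following collection in $\BD(Y)$ is exceptional:
\begin{equation}\label{six}
\big(\CN(-\ell),\ \CN,\ \CO_Y,\ \CO_Y(H),\ \CO_Y(2H),\ \CO_Y(3H)\big).
\end{equation}
\end{lemma}
\begin{proof}
The last four terms form an exceptional collection since $\sigma^*$ is fully faithful.
There are no $\Ext$'s from them to the first two, by adjunction and Lemma~\ref{push}.

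For line bundles $\CM,\CM'$ on the smooth divisor $S$ there is a standard exact sequence
\begin{equation*}
\dots \to H^q(S,\CM^{-1} \otimes \CM') \to \Ext^q_Y(\CM,\CM') \to H^{q-1}(S,\CM^{-1} \otimes \CM' \otimes \CN) \to \dots
\end{equation*}
It comes from the local-to-global spectral sequence, as the only nonzero local $\Ext$'s are $\CM^{-1} \otimes \CM'$ in degree $0$
and $\CM^{-1} \otimes \CM' \otimes \CN$ in degree $1$.
If $\CM^{-1} \otimes \CM'$ is $\CO_S$ or $\CO_S(-\ell)$, the right-hand term vanishes by Lemma~\ref{push}. Hence
\begin{equation*}
\Ext^\bullet_Y(\CM,\CM) = H^\bullet(S,\CO_S) = \kk,
\qquad
\Ext^\bullet_Y(\CN,\CN(-\ell)) = H^\bullet(S,\CO_S(-\ell)) = 0,
\end{equation*}
where we used that $S$ is a rational surface and $\ell \cong \PP^1$. So $(\CN(-\ell),\CN)$ is an exceptional pair.
\end{proof}

Let $\CA$ be the right orthogonal of the collection~\eqref{six}, so that
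\begin{equation}\label{sod}
\BD(Y) = \langle \CA,\ \CN(-\ell),\ \CN,\ \CO_Y,\ \CO_Y(H),\ \CO_Y(2H),\ \CO_Y(3H) \rangle.
\end{equation}
The group $K_0(\CA)$ has rank $8 - 6 = 2$, so $\CA \ne 0$. As usual, put $\chi(G,F) = \sum (-1)^q \dim \Ext^q(G,F)$.

\begin{proposition}\label{main}
Every object $F \in \CA$ satisfies $\chi(F,F) = 0$.
\end{proposition}

Kuznetsov's theorem follows at once, so we deduce it first.

\begin{corollary}\label{cor}
The collection~\eqref{six} cannot be extended to a longer exceptional collection, even numerically,
and the Jordan--H\"older property fails for $\BD(Y)$.
\end{corollary}
\begin{proof}
An additional member of the collection, mutated to the leftmost position, would give a class $v \in K_0(\CA)$ with $\chi(v,v) = 1$.
This is impossible, since every element of $K_0(\CA)$ is the class of an object.
Further, any refinement of~\eqref{sod} has a nonzero component contained in $\CA$, and this component has no exceptional objects.
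On the other hand, the decomposition given by the full exceptional collection cannot be refined, and each of its components contains an exceptional object.
\end{proof}

\begin{proof}[Proof of the Proposition]
If $G,F \in \BD(Y)$ have rank zero, the Riemann--Roch formula $\chi(G,F) = \int_Y \ch(G^\vee)\,\ch(F)\,\td(Y)$ reduces to
\begin{equation}\label{rr}
\chi(G,F) = \ch_2(G) \cdot c_1(F) - c_1(G) \cdot \ch_2(F) + \tfrac12\, K_Y \cdot c_1(G) \cdot c_1(F).
\end{equation}
In particular, $\chi(F,F) = \frac12 K_Y \cdot c_1(F)^2$.

Now let $F \in \CA$. Orthogonality to the four line bundles means that $\sigma_*F = 0$. So $F$ is supported on the exceptional locus $S \cup E'$ of $\sigma$.
It therefore has rank zero, and $c_1(F) = aS + bE'$ for some integers $a$ and $b$.
By~\eqref{seq}, the object $F$ is also orthogonal to $\CO_\ell(-1)$, a sheaf with $c_1 = 0$ and $\ch_2 = [\ell]$. So~\eqref{rr} and~\eqref{ell} give
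\begin{equation*}
0 = \chi(\CO_\ell(-1),F) = \ell \cdot (aS + bE') = b - a.
\end{equation*}
Consequently,
\begin{equation*}
\chi(F,F) = a^2 \left( \tfrac12\, K_Y \cdot S^2 + \tfrac12\, K_Y \cdot E'^2 + K_Y \cdot S \cdot E' \right).
\end{equation*}
The first two summands are $\chi(\CN,\CN) = 1$ and $\chi(\CO_{E'},\CO_{E'}) = 1$.
The third is $-2$, because $S \cap E'$ consists of two fibers of $p$, and $K_Y = \pi^*K_X + E'$ has degree $-1$ on each of them.
Thus $\chi(F,F) = a^2(1 + 1 - 2) = 0$.
\end{proof}

We end with three remarks, none of which was used above.

\begin{remark}
The same proof works if $C$ meets $E$ transversally in any number $n \ge 2$ of points, provided $P_1$ is the only one in its fiber.
The last line becomes $\chi(F,F) = (2-n)a^2 \le 0$, so Corollary~\ref{cor} still holds.
\end{remark}

\begin{remark}\label{quiver}
Bondal's quiver can also be found in $\BD(Y)$ quickly, by a variant of the computation in~\cite{Ku}.
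By the blowup formula, ${}^\perp(\sigma^*\BD(\PP^3))$ is generated by the exceptional collection
\begin{equation}\label{four}
\big(\CO_S,\ \CO_S(H),\ \CO_{E'}[1],\ p^*\CO_C(1)[1]\big).
\end{equation}
The $\Ext$'s within the first and the second pair are $H^0(L,\CO_L(1))$ and $H^0(C,\CO_C(1))$.
Choose bases $\alpha_1,\alpha_2$ and $\gamma_1,\gamma_2$ of these spaces so that $\alpha_i$ (pulled back to $E$) and $\gamma_i$ vanish at $P_j$ for $j \ne i$.
Adjunction and the resolution $\CO_X(sH-E) \to \CO_X(sH)$ of $\CO_E(sH)$ give
\begin{equation*}
\Ext^\bullet_Y\big(\CO_S(sH),\,p^*\CO_C(t)[1]\big) = H^0\big(E \cap C,\ \CO_X(E-sH) \otimes \CO_C(t)\big).
\end{equation*}
This is a sum of two lines, one for each $P_i$, and composition with a linear form on $L$ or $C$ multiplies the $i$-th line by the value of the form at $P_i$.
Let $\beta_i$ span the $i$-th line for $(s,t) = (1,0)$. We see that~\eqref{four} is strong, and that its endomorphism algebra $\Lambda$ is given by
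\begin{equation*}
\xymatrix@C=3em{
\bullet \ar@<.7ex>[r]^{\alpha_1} \ar@<-.7ex>[r]_{\alpha_2} &
\bullet \ar@<.7ex>[r]^{\beta_1} \ar@<-.7ex>[r]_{\beta_2} &
\bullet \ar@<.7ex>[r]^{\gamma_1} \ar@<-.7ex>[r]_{\gamma_2} &
\bullet
}
\qquad\text{with relations}\qquad
\beta_j\alpha_i = \gamma_j\beta_i = 0 \quad (i \ne j).
\end{equation*}
The first three vertices form the quiver~\eqref{bq}.
\end{remark}

\begin{remark}\label{indec}
If the Jordan--H\"older property is read as a uniqueness statement only, one should also know that the process of refining~\eqref{sod} terminates.
The same question arises for the argument of~\cite{Ku}, where it is not discussed. It can be settled as follows: $\CA$ is already indecomposable.

To check this we may extend scalars and assume that $\kk$ is algebraically closed.
By Remark~\ref{quiver} and~\cite{Bo}, the category $(\sigma^*\BD(\PP^3))^\perp \cong {}^\perp(\sigma^*\BD(\PP^3))$, which contains $\CA$,
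is the derived category of $\Lambda$, a gentle algebra of finite global dimension.
Kop\v{r}iva and \v{S}\v{t}ov\'{\i}\v{c}ek~\cite{KSt} prove that the components of any two-term semiorthogonal decomposition of such a category
are generated by two complementary sets of arcs of an admissible dissection of the associated marked surface.
The arcs of an admissible dissection form a basis of $K_0$, see~\cite{HKK}. So every nonzero admissible subcategory has $K_0$ of positive rank,
and a nontrivial decomposition of $\CA$ would have a component with $K_0$ of rank one.
The Euler form on $K_0(Y)$ is unimodular, and block triangular with respect to any semiorthogonal decomposition.
A generator $v$ of this rank one group would therefore have $\chi(v,v) = \pm 1$, contrary to Proposition~\ref{main}.
Thus $\BD(Y)$ has one decomposition with $7$ indecomposable components and another with $8$.
\end{remark}

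\end{document}
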